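\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Limits on Recoherence by Arbitrary Photon States in Electron Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electromagnetic vacuum reduces the contrast of an electron interference
pattern, and suitable photon states can restore part of the loss. The known
bounds on this recoherence concern the variance of the Aharonov-Bohm phase, and
so limit the contrast only in Gaussian states. We derive a quantum inequality
for the contrast itself. It holds for every state of the field, for every
distribution of emission times, and to all orders in the charge. It requires
only that the difference of the two path currents radiate less than one photon
on average, or an energy of at most $\hbar$ per unit angular frequency. No state
then gives recoherence in a long-time average, and we prove that the constant
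$\hbar$ is sharp. We also find the maximal recoherence over all states, up to an
explicit error of order $\alpha^2$, and show that squeezed vacuum states attain
it to this accuracy. For Gaussian sampling over a long time $\tau$, the maximal
recoherence falls as $\tau^{-4}$. For a short emission window, the least possible
loss of contrast is the radiated energy times the spread of emission times.
\end{abstract}

\maketitle

\section{Introduction}

A charged particle cannot be isolated from the quantized electromagnetic field.
In an interferometer its two paths enclose a fluctuating flux, and the fringes
lose contrast even when no photons are present~\cite{SAI,Ford93,BP,MPV}. Ford
noted that a squeezed state can reduce this loss~\cite{Ford94}. Hsiang and
Ford~\cite{HF,HF2} named the effect recoherence and showed that it is limited.
They considered a squeezed vacuum in one mode, or in a narrow band of modes, and
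averaged over the part of the cycle in which the contrast exceeds its vacuum
value. They found that at most two thirds of the vacuum decoherence due to the
excited modes is then removed, and that a long-time average gives no
recoherence. Squeezed light has since been studied in connection with the
velocity dispersion of a charge~\cite{WHL} and with the coherence of electrons
near nanostructures~\cite{Ciattoni}.

The bound of Ref.~\cite{HF} resembles the quantum inequalities for negative
energy~\cite{FR}, and much more is known about inequalities of that type.
Time averages of squared fields obey lower bounds in all states and for general
sampling functions~\cite{FE,Fewster,Marecki}. The optimal bounds can be found by
a Bogoliubov transformation~\cite{SFF}, as Korolov and Ford did explicitly for
one mode~\cite{KF}. These methods apply to the variance of the Aharonov-Bohm
phase $\varphi$. However, the contrast is $|\langle e^{i\varphi}\rangle|$, and
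outside the class of Gaussian states a lower bound on the variance does not
limit it. A phase which is concentrated near multiples of $2\pi$, or which is
large only with small probability, can have a large variance and nearly perfect
contrast. As far as we know, it has remained open whether other states can do
better than squeezed states, and whether they can remove the need to select
the electrons.

In this paper, we answer both questions by bounding the contrast in an arbitrary
state. There are three main results. The first is a quantum inequality,
Eq.~(\ref{eq:QI}), which excludes recoherence in long-time averages when the
coupling is below a threshold. The second, Eq.~(\ref{eq:opt}), gives the maximal
recoherence for any distribution of emission times. The third,
Eq.~(\ref{eq:sharp}), shows that the threshold cannot be raised.

Two of our methods have precedents in other fields. The first result was
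suggested by the fact that smeared chiral vertex operators of charge at most one
are bounded, for which see Rehren~\cite{Rehren} and Toledano Laredo~\cite{TL}.
That case corresponds formally to a flat radiation spectrum, for which the
vacuum contrast is zero. Here we need a general spectrum, and a comparison with
the vacuum. The second result uses the positivity of Gram matrices, as do
uncertainty relations for unitary operators~\cite{MS,Bong}.

Section~\ref{sec:formalism} sets up the formalism for a general state. The
quantum inequality is derived in Sect.~\ref{sec:QI}, and the maximal recoherence
in Sect.~\ref{sec:max}. In Sect.~\ref{sec:strong}, we construct states which give
recoherence without any selection at strong coupling. Section~\ref{sec:estimates}
contains estimates for specific paths, and Sect.~\ref{sec:final} our conclusions.
The optimal squeezed states are treated in the Appendix. We set $\hbar=c=1$ and
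$e^2=4\pi\alpha$, and write $\hat f(\omega)=\int dt\,f(t)\,e^{i\omega t}$.

\section{General formalism}\label{sec:formalism}

\subsection{Contrast in an arbitrary state}

We use the model of Ref.~\cite{HF}, in which the electron follows one of two
prescribed paths, $C_1$ or $C_2$. Let $C(t)$ be the closed path $C_1-C_2$ for an
electron emitted at time $t$. The phase operator is linear in the free field,
\begin{equation}
\varphi(t)=e\oint_{C(t)}dx^\mu A_\mu
=\sum_j\left(c_j\,a_j\,e^{-i\omega_jt}+c_j^*\,a_j^\dagger\,e^{i\omega_jt}\right),
\end{equation}
where the sum over modes may be an integral, and $\omega_j>0$. Define
\begin{equation}
n(\omega)=\sum_{\omega_j\le\omega}|c_j|^2\,,\qquad N=n(\infty)\,,\qquad
{\cal E}=\int\omega\,dn(\omega)\,.
\end{equation}
Then $N$ is the mean number of photons, and ${\cal E}$ the mean energy, which the
difference of the two path currents would radiate. We assume that $N$ is finite.
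For a continuous spectrum, the energy per unit angular frequency is
\begin{equation}
J(\omega)=\omega\,\frac{dn}{d\omega}\,.
\end{equation}
The vacuum correlation function and the commutator are
\begin{align}
D(t-s)&=\langle0|\varphi(t)\varphi(s)|0\rangle=\int dn(\omega)\,e^{-i\omega(t-s)}\,,\\
K(t-s)&=[\varphi(t),\varphi(s)]=D(t-s)-D(s-t)\,.
\end{align}

A prescribed current acts on the field as a displacement operator. Apart from a
constant phase, the interference term is therefore multiplied by~\cite{SAI,VS}
\begin{equation}
\gamma(t)=\langle U(t)\rangle\,,\qquad U(t)=e^{i\varphi(t)}\,.
\end{equation}
The expectation value may be taken in any density matrix on Fock space. More
generally, we allow any state in which $\langle U(t)\rangle$ and
$\langle U(t)U^\dagger(s)\rangle$ are continuous, which includes thermal states.

Let the emission times of the counted electrons have probability density $p(t)$.
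The contrast factor of the accumulated pattern is
\begin{equation}\label{eq:Gamma}
\Gamma=e^W=\left|\int dt\,p(t)\,\gamma(t)\right| .
\end{equation}
This defines the coherence functional $W$. Its vacuum value is $W_0=-N/2$, and
recoherence means that $W_R=W-W_0$ is positive. We write $W^{\max}$ and
$W_R^{\max}$ for the suprema over all states at fixed $p$.

In a Gaussian state of zero mean, $\gamma(t)=\exp[-\langle\varphi(t)^2\rangle/2]$.
In Ref.~\cite{HF} the exponent is averaged over $t$, which agrees with
Eq.~(\ref{eq:Gamma}) to first order in $\alpha$ for a fixed state. We make no such
expansion. Our upper bounds will follow from the Weyl relation
\begin{equation}\label{eq:Weyl}
U(t)\,U^\dagger(s)=e^{K(t-s)}\,U^\dagger(s)\,U(t)\,.
\end{equation}

\subsection{Paths in empty space}

For our examples, we take paths in the $xz$ plane with $x=vt$ and $z=\pm d(t)/2$,
where $d\ge0$. They bound a region $\Sigma$ of the $tz$ plane, of area
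${\cal A}=\int dt\,d(t)$. By Stokes' theorem, the phase is
$\pm e\int_\Sigma dt\,dz\,(E_z+vB_y)$. Expanding in plane waves of direction
$\hat{\bf k}$ and summing over polarizations, we have
\begin{equation}\label{eq:spec}
\frac{dn}{d\omega}=\frac{e^2\omega^3}{16\pi^3}\int d\Omega\,
\bigl[1-\hat k_z^2+v^2(1-\hat k_y^2)-2v\hat k_x\bigr]
\left|\int_\Sigma dt\,dz\,e^{i\omega(t-v\hat k_xt-\hat k_zz)}\right|^2 .
\end{equation}
The bracket is non-negative, and its angular integral is $8\pi(1+v^2)/3$. The
last factor is at most ${\cal A}^2$, and tends to ${\cal A}^2$ as $\omega\to0$. Hence
\begin{equation}\label{eq:b}
\frac{dn}{d\omega}\le4b\,\omega^3\,,\qquad b=\frac{\alpha\,(1+v^2)\,{\cal A}^2}{6\pi}\,,
\end{equation}
and the ratio of the two sides tends to one at low frequency. For slow motion,
Eq.~(\ref{eq:spec}) reduces to the dipole formula
\begin{equation}\label{eq:dipole}
J(\omega)=\frac{e^2}{6\pi^2}\,\omega^4\,|\hat d(\omega)|^2\,.
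\end{equation}

\section{A quantum inequality for the contrast}\label{sec:QI}

\subsection{A state-independent sum rule}

Let $n_0(\omega)=1$ for $\omega\ge0$, and define
\begin{equation}\label{eq:u}
n_k(\omega)=\int_{\omega_1+\cdots+\omega_k\le\omega}dn(\omega_1)\cdots dn(\omega_k)\,,
\qquad u(\omega)=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,n_k(\omega)\,.
\end{equation}
These functions are taken to vanish for $\omega<0$. Because $n_k\le N^k$, the
measure $du$ has total variation at most $e^N$. Expanding the exponential shows that
\begin{equation}\label{eq:expD}
e^{-D(t)}=\int du(\omega)\,e^{-i\omega t}\,,\qquad u(0^+)=1\,,\qquad u(\infty)=e^{-N}\,,
\end{equation}
where the integral includes the unit jump at $\omega=0$. The function $u$ depends
on the paths, but not on the state.

Now fix a state, and let
\begin{equation}
G_+(t,s)=\langle U(t)U^\dagger(s)\rangle\,,\qquad
G_-(t,s)=\langle U^\dagger(s)U(t)\rangle\,.
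\end{equation}
For a continuous function $f$ of compact support, put
\begin{equation}
k_\pm(x)=\int ds\,f(s+x)f^*(s)\,G_\pm(s+x,s)\,,\qquad
V_\omega=\int dt\,f(t)\,e^{i\omega t}\,U(t)\,.
\end{equation}
The Fourier transforms of $k_\pm$ are
$\hat k_+(\omega)=\langle V_\omega V_\omega^\dagger\rangle$ and
$\hat k_-(\omega)=\langle V_\omega^\dagger V_\omega\rangle$. By the Schwarz inequality,
\begin{equation}\label{eq:kpos}
\hat k_\pm(\omega)\ge|\langle V_\omega\rangle|^2=|\widehat{f\gamma}(\omega)|^2\,.
\end{equation}
Thus $k_\pm$ are continuous, integrable functions with non-negative transforms.
It follows that $\hat k_\pm$ are integrable and that Fourier inversion holds.

Equation~(\ref{eq:Weyl}) says that
\begin{equation}
q(x)\equiv e^{-D(x)}\,k_+(x)=e^{-D(-x)}\,k_-(x)\,.
\end{equation}
With Eq.~(\ref{eq:expD}), this gives two expressions for the same integrable function,
\begin{equation}
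\hat q(\nu)=\int du(\omega')\,\hat k_+(\nu-\omega')
=\int du(\omega')\,\hat k_-(\nu+\omega')\,.
\end{equation}
We integrate the first over $\nu<0$ and the second over $\nu>0$. The double
integrals converge absolutely, and exchanging their order gives
\begin{equation}
\int_{-\infty}^0d\nu\,\hat q(\nu)=\int_0^\infty d\omega\,u(\omega)\,\hat k_+(-\omega)\,,\qquad
\int_0^\infty d\nu\,\hat q(\nu)=\int_0^\infty d\omega\,u(\omega)\,\hat k_-(\omega)\,.
\end{equation}
The sum of the left-hand sides is $2\pi q(0)$, and $G_\pm(t,t)=1$ because $U$ is
unitary. We conclude that, in every state,
\begin{equation}\label{eq:sumrule}
\int_0^\infty\frac{d\omega}{2\pi}\,u(\omega)\,
\bigl\langle V_{-\omega}V_{-\omega}^\dagger+V_\omega^\dagger V_\omega\bigr\rangle
=e^{-N}\int dt\,|f(t)|^2\,.
\end{equation}
The factor $e^{-N}$ is the square of the vacuum contrast. The operators on the
left are positive, so this sum rule will yield a bound whenever $u$ is positive.

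\subsection{Behavior of $u(\omega)$}

We now show that $u$ has a positive lower bound on $\omega\ge0$ under either of
the following conditions:
\begin{equation}\label{eq:cond}
\text{(i)}\quad N<1\,;\qquad\qquad
\text{(ii)}\quad dn=J(\omega)\,\frac{d\omega}{\omega}\quad\text{with}\quad J(\omega)\le1\,.
\end{equation}
The first allows discrete modes. The second allows $N$ to be arbitrarily large.

In case (i), we have $n_{k+1}\le Nn_k\le n_k$, so the terms of the alternating
series (\ref{eq:u}) do not increase in magnitude. Therefore
\begin{equation}\label{eq:ulow}
1\ge u(\omega)\ge1-n(\omega)\ge1-N>0\,.
\end{equation}

In case (ii), $u$ is continuous for $\omega\ge0$. The symmetry of the integral
which defines $n_k$ gives
\begin{equation}
\int_0^\omega\omega'\,dn_k(\omega')=k\int_0^\omega d\omega'\,J(\omega')\,n_{k-1}(\omega-\omega')\,.
\end{equation}
Multiply by $(-1)^k/k!$, sum over $k$, and integrate the left-hand side by parts.
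The result is
\begin{equation}\label{eq:Volterra}
\omega\,u(\omega)=\int_0^\omega d\omega'\,[1-J(\omega')]\,u(\omega-\omega')\,.
\end{equation}
(This equation and its series solution are familiar in the theory of
multiplicative functions~\cite{GS}.) Suppose that $u$ had a first zero at
$\omega_*>0$. On the interval $(0,\omega_*)$, we have $u>0$ and $1-J\ge0$.
Moreover $1-J$ cannot vanish almost everywhere there, because
$\int d\omega\,J/\omega=N$ is finite. The right-hand side of Eq.~(\ref{eq:Volterra})
would then be positive at $\omega_*$, which is a contradiction. Thus $u$ is
positive. Since it is continuous and tends to $e^{-N}$, it has a positive lower bound.

\subsection{Bound on recoherence}

Assume (i) or (ii). Equations~(\ref{eq:kpos}) and (\ref{eq:sumrule}) imply
\begin{equation}\label{eq:Bessel}
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,u(|\omega|)\,|\widehat{f\gamma}(\omega)|^2
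\le e^{-N}\int dt\,|f|^2\,.
\end{equation}
Because $u$ and $\gamma$ are bounded, this extends by continuity to all square
integrable $f$. Write $p=g^2$ with $g$ real, choose $f=g\gamma^*$, and let
$I=\int dt\,p\,|\gamma|^2$. Then $I=\int dt\,|f|^2$, and also $I=\int dt\,g\,f\gamma$.
Parseval's theorem, the Schwarz inequality and Eq.~(\ref{eq:Bessel}) give
\begin{equation}
I^2=\left|\int\frac{d\omega}{2\pi}\,\hat g^*\,\widehat{f\gamma}\right|^2
\le e^{-N}I\int\frac{d\omega}{2\pi}\,\frac{|\hat g(\omega)|^2}{u(|\omega|)}\,.
\end{equation}
Finally, $\Gamma^2\le I$. This proves our first main result. {\it If (i) or (ii)
holds, then for every state of the field and every distribution $p=g^2$,}
\begin{equation}\label{eq:QI}
e^{2W_R}\;\le\;e^N\int dt\,p(t)\,|\gamma(t)|^2\;\le\;
\frac1\pi\int_0^\infty d\omega\,\frac{|\hat g(\omega)|^2}{u(\omega)}\,.
\end{equation}
There is no restriction on the number of excited modes or on the energy of the
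state. The middle expression involves only $|\gamma(t)|$, so the bound also
applies if a known time-dependent shift of the fringes is removed from the data.

In case (i), Eq.~(\ref{eq:ulow}) gives $1/u\le1+n(\omega)/(1-N)$. Using
$\int_0^\infty d\omega\,|\hat g|^2=\pi$ and $\ln(1+x)\le x$, we obtain the simpler form
\begin{equation}\label{eq:QIsimple}
W_R\le\frac{1}{2\pi(1-N)}\int_0^\infty d\omega\,|\hat g(\omega)|^2\,n(\omega)\,.
\end{equation}

\subsection{Interpretation of the bound}

Let $p(t)=\tau^{-1}p_1(t/\tau)$, where $p_1=g_1^2$ is any fixed density. The
right-hand side of Eq.~(\ref{eq:QI}) becomes
$\pi^{-1}\int_0^\infty dx\,|\hat g_1(x)|^2/u(x/\tau)$, and its limits follow by
dominated convergence. As $\tau\to0$ it tends to $e^N$, which is the unitarity
bound $\Gamma\le1$. As $\tau\to\infty$ it tends to one. Since the vacuum has
$W_R=0$, we find
\begin{equation}\label{eq:nogo}
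\lim_{\tau\to\infty}W_R^{\max}=0\,.
\end{equation}
Thus recoherence disappears in a long-time average, even if the state is chosen
anew for each $\tau$. In a stationary state, $W_R$ does not depend on $\tau$.
Hence {\it under (i) or (ii), the vacuum has the highest contrast of all
stationary states.}

For comparison, the method of Fewster and Eveson~\cite{FE,Fewster}, applied to
$\varphi^2$, bounds $-\frac12\int dt\,p\,\langle{:}\varphi^2{:}\rangle$ by the
right-hand side of Eq.~(\ref{eq:QIsimple}) without the factor $1/(1-N)$. At the
price of that factor, the same bound holds for the true coherence functional,
whatever the higher cumulants of the phase may be.

\section{Maximal recoherence}\label{sec:max}

The bound (\ref{eq:QI}) need not be attained for a given $p$. We now find
$W^{\max}$ itself, without assuming (i) or (ii). Regard a kernel $B(t,s)$ as the
operator $\psi\mapsto\int ds\,p(s)B(t,s)\psi(s)$ on $L^2(p\,dt)$, and let $\|B\|_1$
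be its trace norm. The commutator $K(t-s)$ is a Hermitian kernel, and we define
\begin{equation}\label{eq:Lambda}
\Lambda=\tfrac12\|K\|_1\,.
\end{equation}
This is half the sum of the absolute values of its eigenvalues.

\subsection{Squeezed vacuum states}

It is shown in the Appendix, by the usual diagonalization of a quadratic
operator, that for each $\epsilon>0$ there is a squeezed vacuum state of finitely
many modes with $\int dt\,p\,\langle\varphi^2\rangle\le\Lambda+\epsilon$. In such a
state $\gamma=\exp(-\langle\varphi^2\rangle/2)$ is positive, and Jensen's
inequality gives $W\ge-\frac12\int dt\,p\,\langle\varphi^2\rangle$. Therefore
\begin{equation}\label{eq:lower}
W^{\max}\ge-\Lambda/2\,.
\end{equation}
It remains to show that no other state does appreciably better.

\subsection{Arbitrary states}

Let $p$ vanish outside an interval of length $\Delta t$, which may be infinite,
and put
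\begin{equation}
\sigma=\min\,(N,\;{\cal E}\Delta t)\,.
\end{equation}
In this subsection, products and functions of kernels are taken pointwise. We
first note that
\begin{equation}\label{eq:Schur}
\|K\,B\|_1\le2\sigma\,\|B\|_1\,.
\end{equation}
Indeed, multiplying a kernel by $a(t)\,a'(s)$ increases its trace norm by at most
the factor $\sup|a|\,\sup|a'|$. We may write $K$ in the two forms
\begin{align}
K(t-s)&=\int dn(\omega)\,\bigl(e^{-i\omega t}e^{i\omega s}-e^{i\omega t}e^{-i\omega s}\bigr)
\label{eq:K1}\\
&=-2i\int dn(\omega)\,(\sin\omega t\,\cos\omega s-\cos\omega t\,\sin\omega s)\,.\label{eq:K2}
\end{align}
The first gives the factor $2N$. If the interval is centered at $t=0$, then
$|\sin\omega t|\le\omega\Delta t/2$ on it, and the second gives $2{\cal E}\Delta t$.
This proves Eq.~(\ref{eq:Schur}). Taking $B(t,s)=1$ shows that $\Lambda\le\sigma$.
The same two forms give $|K|\le2\sigma$.

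Suppose for the moment that $\sigma<1$. The function
$\beta(z)=z/(e^z-1)=\sum_k\beta_kz^k$ has $\beta_0=1$ and $\beta_1=-1/2$. Its other
nonzero coefficients have even $k$ and magnitude $2\zeta(k)/(2\pi)^k$. Thus
$|\beta_k|\le2^{-k}$ for all $k$, and repeated use of Eq.~(\ref{eq:Schur}) gives
\begin{equation}\label{eq:beta}
\|\beta(\pm K)\,B\|_1\le\frac{\|B\|_1}{1-\sigma}\,.
\end{equation}

For a given state, let
\begin{equation}
h(t)=1-|\gamma(t)|^2\,,\qquad\bar h=\int dt\,p\,h\,,\qquad
y=\left(\int dt\,p\,h^2\right)^{1/2},
\end{equation}
and define
\begin{equation}
B_\pm(t,s)=\gamma^*(t)\,\bigl[G_\pm(t,s)-\gamma(t)\gamma^*(s)\bigr]\,\gamma(s)\,.
\end{equation}
In terms of $Z(t)=\gamma^*(t)[U(t)-\gamma(t)]$, these are the Gram kernels
$\langle Z(t)Z^\dagger(s)\rangle$ and $\langle Z^\dagger(s)Z(t)\rangle$. They are
therefore positive, and each has the diagonal $(1-h)h$. Hence
\begin{equation}\label{eq:trB}
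\|B_\pm\|_1=\bar h-y^2\,.
\end{equation}
Let $F(t,s)=|\gamma(t)|^2|\gamma(s)|^2$. The Weyl relation $G_+=e^KG_-$ implies
$(e^K-1)F=B_+-e^KB_-$. Multiplying by $\beta(K)$, and using $e^z\beta(z)=\beta(-z)$,
we obtain
\begin{equation}
K\,F=\beta(K)\,B_+-\beta(-K)\,B_-\,.
\end{equation}
By Eqs.~(\ref{eq:beta}) and (\ref{eq:trB}), $\|KF\|_1\le2(\bar h-y^2)/(1-\sigma)$.

On the other hand, $1-F=h(t)+|\gamma(t)|^2h(s)$ is a sum of two kernels of rank
one, each with trace norm at most $y$. Thus $\|K(1-F)\|_1\le4\sigma y$. Adding the
two estimates gives
\begin{equation}
\Lambda\le\frac{\bar h-y^2}{1-\sigma}+2\sigma y\,.
\end{equation}
We solve for $\bar h$, minimize over $y$, and use $\Lambda\le\sigma$:
\begin{equation}
\bar h\ge(1-\sigma)\Lambda+y^2-2\sigma(1-\sigma)y
\ge(1-\sigma)\Lambda-\sigma^2\ge\Lambda-2\sigma^2\,.
\end{equation}
Now $e^{2W}\le1-\bar h\le e^{-\bar h}$, so $W\le-\Lambda/2+\sigma^2$. This last
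inequality also holds when $\sigma\ge1$, since its right-hand side is then positive.

Together with Eq.~(\ref{eq:lower}), this proves our second main result. {\it For
any paths and any distribution of emission times,}
\begin{equation}\label{eq:opt}
\frac{N-\Lambda}{2}\;\le\;W_R^{\max}\;\le\;\frac{N-\Lambda}{2}+\sigma^2\,.
\end{equation}
Both $N$ and $\Lambda$ are proportional to $\alpha$, while $\sigma^2\le N^2$ is of
order $\alpha^2$, uniformly in $p$. No state, of any energy, improves on the
squeezed vacuum states by more than $\sigma^2$.

\subsection{Single modes and short emission windows}

For one frequency, the integrand of Eq.~(\ref{eq:K1}) is the difference of the
projections on the unit vectors $e^{\mp i\omega t}$. Their overlap has magnitude
$|\hat p(2\omega)|$, so this difference has the eigenvalues
$\pm\sqrt{1-|\hat p(2\omega)|^2}$. The triangle inequality gives
\begin{equation}\label{eq:Lsingle}
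\Lambda\le\int dn(\omega)\,\sqrt{1-|\hat p(2\omega)|^2}\,,
\end{equation}
with equality for a single mode. In that case, $\Lambda-N$ is the lowest
eigenvalue of the averaged operator ${:}\varphi^2{:}$, which is of the type
treated in Ref.~\cite{KF}.

Suppose that only one mode, of frequency $\bar\omega$, may be excited. The other
modes contribute a constant factor to $\gamma$, so Eq.~(\ref{eq:opt}) applies with
$N$ referring to this mode alone. For emission spread uniformly over a window of
length $\Delta t$,
\begin{equation}\label{eq:single}
W_R^{\max}=|W_0|\left[1-\sqrt{1-\frac{\sin^2\bar\omega\Delta t}{(\bar\omega\Delta t)^2}}\;\right]
+\theta\,\sigma^2\,,\qquad0\le\theta\le1\,.
\end{equation}
The bracket tends to one as $\Delta t\to0$. The limit $2/3$ found in
Ref.~\cite{HF} arises because there the window is the whole interval in which
the given state shows recoherence. For a fixed short window, it is better to
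squeeze less.

Now return to an arbitrary spectrum with finite ${\cal E}$, and let $p$ have
standard deviation $\tau$. Then
\begin{equation}
1-|\hat p(2\omega)|^2=\int dt\,ds\,p(t)\,p(s)\,[1-\cos2\omega(t-s)]\le4\omega^2\tau^2\,.
\end{equation}
Hence $\Lambda\le2{\cal E}\tau$, and
\begin{equation}\label{eq:Etau}
W^{\max}\ge-{\cal E}\tau\,.
\end{equation}
This is asymptotically exact. Let $p(t)=\tau^{-1}p_1(t/\tau)$, where $p_1$ has
compact support, zero mean and unit variance, and put $t=\tau x$, $s=\tau x'$.
After division by $\tau$, the integrand of Eq.~(\ref{eq:K2}) has trace norm at most
$2\omega$ on $L^2(p_1dx)$, and it converges in that norm to $\omega(x-x')$. By
dominated convergence, $K/\tau\to-2i{\cal E}(x-x')$ in trace norm. The functions
$1$ and $x$ are orthonormal, so the kernel $x-x'$ has trace norm $2$, and
$\Lambda/\tau\to2{\cal E}$. Because $\sigma^2=O(\tau^2)$, Eq.~(\ref{eq:opt}) yields
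\begin{equation}\label{eq:short}
\lim_{\tau\to0}\frac{W^{\max}}{\tau}=-{\cal E}\,.
\end{equation}
This limit holds at any value of the coupling.

\section{Recoherence without selection}\label{sec:strong}

Quantum inequalities for the variance hold for any value of the charge. It is
therefore natural to ask whether the conditions (\ref{eq:cond}) are only an
artifact of our proof. In this section we show that they are not.

\subsection{Construction of the states}

Assume that $0<{\cal E}<\infty$, and that $K(t)=0$ for $|t|\ge L$. In empty space,
there is such an $L$ for any bounded loop. The reason is that $\varphi$ is the flux
of $F_{\mu\nu}$ through a bounded surface, and the commutator of the field
strengths vanishes at timelike separation. We count all electrons emitted in a
time $\Xi\ge L$, so that $p=1/\Xi$ on $[0,\Xi]$.

The interval $[0,\Xi]$ contains $M\ge\Xi/(3L)$ windows $[2jL,(2j+1)L]$, with
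$j=0,\dots,M-1$. Divide each window into $m$ cells of length $\ell=L/m$, where $m$
is the least integer with $m\ge{\cal E}L$. Let $\bar U_k$ be the average of $U(t)$
over cell $k$, so that $\|\bar U_k\|\le1$.

In the vacuum, $G_\pm(t,s)=\exp[D(\pm(t-s))-N]$. Now $|D(t)-N|\le{\cal E}|t|$, and
$|e^z-1|\le|z|$ when ${\rm Re}\,z\le0$. The mean of $|t-s|$ over a cell is $\ell/3$.
Hence
\begin{equation}\label{eq:cell}
\langle0|\bar U_k\bar U_k^\dagger|0\rangle\,,\;\;
\langle0|\bar U_k^\dagger\bar U_k|0\rangle\;\ge\;1-\frac{{\cal E}\ell}{3}\;\ge\;\frac23\,.
\end{equation}
Let $\xi_k$ be independent random phases, uniform on the unit circle, and define
the Hermitian operators
\begin{equation}
X_j=\frac12\sum_{k\in\,\text{window }j}\bigl(\xi_k\bar U_k+\xi_k^*\bar U_k^\dagger\bigr)\,.
\end{equation}
We apply the fourth-moment argument which is used to prove Khintchine's
inequality. Let ${\mathbb E}$ denote the vacuum expectation value averaged over
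the phases. Equation~(\ref{eq:cell}) gives ${\mathbb E}X_j^2\ge m/3$. In $X_j^4$, a
term averages to zero unless each cell in it occurs at least twice. There are at
most $3m^2$ such terms, each of norm at most one, so ${\mathbb E}X_j^4\le3m^2$.
By H\"older's inequality,
\begin{equation}
{\mathbb E}|X_j|\ge\frac{({\mathbb E}X_j^2)^{3/2}}{({\mathbb E}X_j^4)^{1/2}}\ge\frac{\sqrt m}{9}\,.
\end{equation}
We can therefore fix the phases so that
$\sum_j\langle0|\,|X_j|\,|0\rangle\ge M\sqrt m/9$.

Different windows are at least $L$ apart, so the $X_j$ commute. Let $P_s$ be the
joint spectral projections on which they have the signs $s=(s_0,\dots,s_{M-1})$,
with zero counted as positive. Then
$\sum_j|X_j|=\sum_sP_s\bigl(\sum_js_jX_j\bigr)P_s$. It follows that, for at least
one $s$, the normalized state proportional to $P_s|0\rangle$ has
$\sum_js_j\langle X_j\rangle\ge M\sqrt m/9$. Now $\ell\,|\langle X_j\rangle|$ is at
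most the integral of $|\gamma|$ over window $j$. Thus in this state
\begin{equation}\label{eq:abs}
\frac1\Xi\int_0^\Xi dt\,|\gamma(t)|\ge\frac{\ell M\sqrt m}{9\,\Xi}\ge\frac{1}{27\sqrt m}\,.
\end{equation}

It remains to align the fringes of electrons emitted at different times. Apply
the displacement operator $\exp[i\int ds\,\chi(s)\varphi(s)]$ to the state, where
$\chi$ is real, smooth and of compact support. This multiplies $\gamma(t)$ by
$e^{i\vartheta(t)}$, with the real phase $\vartheta=iK*\chi$. Such phases are dense
in the real space $L^2[0,\Xi]$. Indeed, a function $\psi$ in this space which is
orthogonal to all of them satisfies $K*\psi=0$. Both $K$ and $\psi$ have compact
support, so their transforms are entire, and $K\ne0$ then forces $\psi=0$. We may
therefore let $\vartheta$ approach $-\arg\gamma$ in $L^2$, so that $\Gamma$
approaches the left-hand side of Eq.~(\ref{eq:abs}). Since $m\le1+{\cal E}L$,
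\begin{equation}\label{eq:ungated}
W_R^{\max}\ge\frac N2-\ln\left(27\sqrt{1+{\cal E}L}\,\right)
\qquad\text{for all }\Xi\ge L\,.
\end{equation}

For a particle of charge $Q$ on fixed paths, $N$ and ${\cal E}$ are proportional to
$Q^2$. The vacuum contrast is then exponentially small in $Q^2$, while these
states keep a contrast of at least order $1/Q$ over an arbitrarily long run.

\subsection{Sharpness of the threshold}

Now consider a charge $Q$ whose paths separate slowly and turn back in a short
time. Let $\eta_a(t)$ be the symmetric triangular function of unit area on
$[-2a,2a]$, for which $\hat\eta_a(\omega)=\sin^2(a\omega)/(a\omega)^2$. Take $v=0$ and
\begin{equation}
\ddot d=w\,(\eta_T-\eta_\epsilon)\,,\qquad0<\epsilon<T\,,
\end{equation}
with $d=0$ at early times. The right-hand side is even and has zero integral, so
$d$ vanishes outside $[-2T,2T]$, and we may take $L=4T$. In the dipole limit,
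\begin{equation}\label{eq:kink}
J(\omega)=\kappa\,[\hat\eta_\epsilon(\omega)-\hat\eta_T(\omega)]^2\le\kappa\,,
\qquad\kappa=\frac{Q^2w^2}{6\pi^2}\,.
\end{equation}
Since $\int_0^\infty d\omega\,\hat\eta_a^2=\pi/(3a)$, we have
${\cal E}\le2\pi\kappa/(3\epsilon)$. For $1/T\le\omega\le1/\epsilon$, the bracket in
Eq.~(\ref{eq:kink}) is at least $1-(\epsilon\omega)^2/3-(T\omega)^{-2}$. Using
$z^2\ge2z-1$, we find
\begin{equation}
N\ge\kappa\int_{1/T}^{1/\epsilon}\frac{d\omega}{\omega}
\left[1-\frac23(\epsilon\omega)^2-\frac{2}{(T\omega)^2}\right]
\ge\kappa\left(\ln\frac T\epsilon-\frac43\right).
\end{equation}
If $\kappa>1$, then $1+{\cal E}L\le10\kappa T/\epsilon$, and Eq.~(\ref{eq:ungated})
becomes
\begin{equation}\label{eq:sharp}
W_R^{\max}\ge\frac{\kappa-1}{2}\,\ln\frac T\epsilon-\frac{2\kappa}{3}
-\ln\left(27\sqrt{10\kappa}\,\right)\qquad\text{for all }\Xi\ge4T\,.
\end{equation}
The right-hand side grows without bound as $\epsilon\to0$.

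The use of the dipole limit is harmless. Let $w\to0$ at fixed $\kappa$, $\epsilon$
and $T$. The integral over $\Sigma$ in Eq.~(\ref{eq:spec}) is the Fourier transform,
in the variable $t'=t-\hat k_zz$, of the extent in $z$ of $\Sigma$ along a line of
fixed $t'$. After division by $w$, this extent converges uniformly to $d(t')/w$,
and its support and third derivative remain bounded. Hence the exact $J$
converges to Eq.~(\ref{eq:kink}) uniformly on bounded intervals, and is at most a
fixed multiple of $\min(\omega^4,\omega^{-2})$. It follows that $\sup J$, $N$ and
${\cal E}$ all converge to their dipole values.

This proves our third main result. {\it If $J(\omega)\le1$, no state gives
recoherence in a long-time average. If the constant $1$ is replaced by any larger
number, there are a charge and paths obeying the weaker condition for which the
vacuum contrast can be exceeded by any prescribed factor, over arbitrarily long
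times and with no selection.} In ordinary units, the threshold is
$d{\cal E}/d\omega=\hbar$.

\section{Some Numerical Estimates}\label{sec:estimates}

\subsection{Long sampling times}

Let $N<1$, and take the paths in empty space described in
Sect.~\ref{sec:formalism}. Equation~(\ref{eq:b}) gives $n(\omega)\le b\,\omega^4$, so
Eq.~(\ref{eq:QIsimple}) implies
\begin{equation}\label{eq:tau4}
W_R\le\frac{\alpha\,(1+v^2)\,{\cal A}^2}{12\pi\,(1-N)}\int dt\,\ddot g(t)^2
\end{equation}
in every state. No dipole approximation is involved. If $p$ is a Gaussian of
standard deviation $\tau$, then $\int dt\,\ddot g^2=3/(16\tau^4)$.

In the other direction, Eqs.~(\ref{eq:opt}) and (\ref{eq:Lsingle}), with
$1-\sqrt{1-z}\ge z/2$, give $W_R^{\max}\ge\frac14\int dn\,|\hat p(2\omega)|^2$. For
the Gaussian, $|\hat p(2\omega)|^2=e^{-4\omega^2\tau^2}$, and for large $\tau$ the
integral is governed by the low frequency form $dn=4b\,\omega^3d\omega$. Thus
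\begin{equation}
[1+o(1)]\,\frac{b}{32\,\tau^4}\le W_R^{\max}\le\frac{3}{1-N}\,\frac{b}{32\,\tau^4}\,,
\qquad\tau\to\infty\,.
\end{equation}
The maximal recoherence therefore falls as $\tau^{-4}$, the same power as in the
bound on negative energy density~\cite{FR}. For small $N$, its coefficient is
determined to within a factor of about three.

The paths of Ref.~\cite{HF} have $d(t)=2R\,(1-t^2/T^2)^2$ for $|t|\le T$, so
${\cal A}=32RT/15$. For small $v$ and $N$, no state can give more than about
$1.7\times10^{-4}\,(R/T)^2\,(T/\tau)^4$ with Gaussian sampling.

\subsection{Short sampling times}

For the same paths, $\hat d=32RT\,j_2(\omega T)/(\omega T)^2$, where $j_2$ is a
spherical Bessel function. For slow motion, Eq.~(\ref{eq:dipole}) gives
\begin{equation}
J(\omega)=\frac{2048\,\alpha}{3\pi}\left(\frac RT\right)^2j_2(\omega T)^2\,.
\end{equation}
The integrals $\int_0^\infty dx\,j_2^2/x=1/12$ and $\int_0^\infty dx\,j_2^2=\pi/10$
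lead to
\begin{equation}
N=\frac{512\,\alpha}{9\pi}\left(\frac RT\right)^2\approx0.13\left(\frac RT\right)^2,
\qquad{\cal E}=\frac{6\pi}{5T}\,N\,.
\end{equation}
Condition (i) is thus amply satisfied. By Eq.~(\ref{eq:Etau}),
\begin{equation}
|W_0|\left(1-\frac{12\pi\tau}{5T}\right)\le W_R^{\max}\le|W_0|\,.
\end{equation}
Take $R/T=1/10$, as in Ref.~\cite{HF}, so that $|W_0|\approx6.6\times10^{-4}$. A spread
of emission times $\tau=T/20$ then allows $W_R\approx4\times10^{-4}$. This may be
compared with the estimates of $10^{-7}$ for one mode and $10^{-6}$ for a narrow
beam given there. The gain comes from squeezing wave packets which cover the
full bandwidth and angular pattern of the radiation. Non-Gaussian states could
add at most $N^2\approx2\times10^{-6}$ to the optimum over squeezed vacuum states.

\section{Discussion and Conclusions}\label{sec:final}

We have shown that the limits on recoherence are a property of the quantized
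field, and not of a special family of states. The contrast itself obeys a quantum
inequality, Eq.~(\ref{eq:QI}), which follows from an exact sum rule. At the weak
coupling relevant for electrons, selection of the emission times cannot be
avoided, and squeezed vacuum states are optimal up to terms of order $\alpha^2$.
The maximal recoherence is fixed by the commutator of the phase, through
Eq.~(\ref{eq:opt}). The analogy with negative energy has a definite end, however.
The long-time bound holds for all spectra with $d{\cal E}/d\omega\le\hbar$, and can
fail by an arbitrarily large factor as soon as this constant is increased.

Several questions remain. We have treated the paths as prescribed, and so have
neglected recoil and the spreading of the wave packet. We have placed no limit
on the energy of the field, and have not discussed how to prepare the states;
those of Sect.~\ref{sec:strong} depend on the length of the run. We have also not
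found the best constant in condition (i). It is at most $2$, because one photon
in a single mode gives $\gamma=(1-N)e^{-N/2}$.

Finally, Sects.~\ref{sec:QI} and \ref{sec:max} use only the fact that $\varphi$ is
linear in a free Bose field. Their results therefore apply equally to the pure
dephasing of a two-state system coupled linearly to phonons, or to any other
bath of harmonic oscillators.

\appendix

\section{The optimal squeezed vacuum states}

Here we show that squeezed vacuum states can make $\int dt\,p\,\langle\varphi^2\rangle$
smaller than $\Lambda+\epsilon$ for any $\epsilon>0$. The method is standard; see
Refs.~\cite{SFF,KF} for its use with time-averaged quadratic operators.

Choose an orthonormal basis of wave packet modes, each of finite energy. Write
$\varphi=\varphi_r+\varphi'$, where $\varphi_r$ contains the first $r$ modes. For each
$t$, the quantity $\langle0|\varphi'(t)^2|0\rangle$ is at most $N$ and tends to zero as
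$r\to\infty$. Hence
\begin{equation}
\epsilon_r=\int dt\,p(t)\,\langle0|\varphi'(t)^2|0\rangle\to0\,.
\end{equation}
The commutator of $\varphi'$ is the difference of two positive kernels, each of
trace $\epsilon_r$. The commutator $K_r$ of $\varphi_r$ therefore satisfies
$\frac12\|K_r\|_1\le\Lambda+\epsilon_r$.

Let $x_1,\dots,x_{2r}$ be the quadratures of the first $r$ modes, with
$[x_a,x_b]=i\,{\sf J}_{ab}$. Then $\varphi_r(t)=\sum_af_a(t)\,x_a$ with real functions
$f_a$, and
\begin{equation}
\int dt\,p\,\varphi_r^2=\sum_{ab}{\sf M}_{ab}\,x_ax_b\,,\qquad
{\sf M}_{ab}=\int dt\,p\,f_af_b\,.
\end{equation}
For $\delta>0$, the matrix ${\sf M}_\delta={\sf M}+\delta\,{\sf 1}$ is real, symmetric and
positive definite. Williamson's theorem~\cite{Williamson} states that a linear
canonical transformation brings such a quadratic form to
$\sum_{j=1}^r\lambda_j(q_j^2+p_j^2)$, where $\pm\lambda_j$ are the eigenvalues of
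${\sf M}_\delta^{1/2}\,i{\sf J}\,{\sf M}_\delta^{1/2}$ and $\lambda_j>0$. Its ground state is a
squeezed vacuum of the $r$ modes, with eigenvalue $\sum_j\lambda_j$. We leave all
other modes in the vacuum. Since ${\sf M}\le{\sf M}_\delta$, this state has
\begin{equation}\label{eq:app}
\int dt\,p\,\langle\varphi^2\rangle\le
\tfrac12\bigl\|{\sf M}_\delta^{1/2}\,i{\sf J}\,{\sf M}_\delta^{1/2}\bigr\|_1+\epsilon_r\,.
\end{equation}
Let ${\sf F}$ be the map from ${\mathbb C}^{2r}$ to $L^2(p\,dt)$ whose columns are the
$f_a$. Then ${\sf M}={\sf F}^\dagger{\sf F}$ and $K_r={\sf F}\,i{\sf J}\,{\sf F}^\dagger$. The polar
decomposition of ${\sf F}$ shows that $K_r$ and ${\sf M}^{1/2}\,i{\sf J}\,{\sf M}^{1/2}$ have
the same trace norm. As $\delta\to0$, the right-hand side of Eq.~(\ref{eq:app})
therefore tends to $\frac12\|K_r\|_1+\epsilon_r\le\Lambda+2\epsilon_r$. Taking $r$ large
and then $\delta$ small completes the proof.

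\end{document}
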